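\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\vk}{\varkappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\oG}{\overline{\Gamma}}
\newcommand{\nG}{\|\Gamma\|}
\allowdisplaybreaks[3]

\begin{document}
\title[A Sharp Transition in Continuum Ferromagnets]{A Sharp First-Order Transition in Continuum Ferromagnets with Unbounded Spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Particles in $\R^d$, $d\ge2$, carrying unbounded real spins are considered. They interact through a finite-range pair potential made of an inverse-power repulsion and a ferromagnetic exchange, whose range and strength are arbitrary. At every sufficiently low temperature, the question of uniqueness is settled for all activities. There is a value $z_c$ such that the tempered Gibbs measure is unique for $z<z_c$, while spontaneously magnetized Gibbs measures exist for all $z\ge z_c$. The transition is of first order: at $z_c$ a dilute gas coexists with two magnetized phases, and the density jumps. The asymptotics of $\log z_c$ and of the jump are found.
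\end{abstract}

\maketitle

\section{Introduction}

\subsection{Posing the problem}

A magnetic fluid is modelled by a gas of particles in $\R^d$, each of which carries a spin. The basic problem is to decide for which temperatures and activities the gas has more than one Gibbs measure. For the lattice Ising ferromagnet, correlation inequalities show that a single threshold separates uniqueness from order. In the continuum, the repulsion needed for stability destroys these inequalities, and the known results mostly concern the two ends of the activity axis. Order at high density was proved by Ruelle for the Widom--Rowlinson mixture \cite{Ru}, in \cite{GG,RZ} for ferrofluids with bounded spins, and in \cite{GH} for continuum Potts models. For unbounded spins, existence of Gibbs measures and uniqueness at small activity and weak coupling are due to Conache, Daletskii, Kondratiev and Pasurek \cite{CDKP}. Daletskii, Kondratiev and Kozitsky \cite{DKK} proved multiplicity at large activity, assuming that the exchange range exceeds four times the range of the repulsion. These results leave an interval of activities untouched. They do not say whether there is one threshold, or what happens there.

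Mean-field theory predicts that at low temperature the fluid orders and condenses in a single discontinuous step \cite{HI,GZ}. Rigorous results on density jumps in the continuum are scarce. Lebowitz, Mazel and Presutti \cite{LMP} treated long-range two- and four-body forces. Dereudre and Renaud-Chan \cite{DRC} treated saturated interactions. He, Jauslin, Lebowitz and Peled \cite{HJLP} treated a Kac pair potential adapted to a fixed partition of space into boxes. Specially constructed radial pair potentials of infinite range with a first-order transition are given in \cite{OA}.

Our aim is to prove the predicted picture for the model of \cite{DKK}, along entire low-temperature isotherms and for fixed potentials of finite range.

\subsection{The paper overview}

A particle has a position $x\in\R^d$ and a spin $\sigma\in\R$ with a priori law $\chi$. The pair potential is
\begin{equation}\label{psi}
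\Psi(x,\sigma;x',\sigma')=\Phi(x-x')-\phi(x-x')\sigma\sigma',\qquad \phi\ge0.
\end{equation}
The questions raised in \cite{DKK} are existence (E), uniqueness (U) and multiplicity (M) of tempered Gibbs measures. We assume that $\Phi$ has an inverse-power core and that the tails of $\chi$ behave like $\exp(-|\sigma|^u)$. A truncated Lennard-Jones core with quartic spins is an example. Theorem \ref{main} shows that, at low temperature, (U) holds exactly when $z<z_c$ and (M) exactly when $z\ge z_c$. No relation between the ranges of $\Phi$ and $\phi$ is needed.

The mechanism is specific to unbounded spins. As the temperature falls, the spins grow, and their attraction compresses the particles to a density that tends to infinity. A fixed exchange range then contains many particles, so that a coarse graining in the spirit of \cite{LP,LMP} applies. However, the condensed phase is very strongly coupled at the scale of the interparticle distance. It may well be a crystal, and we have no expansion for it. We control it only by cutting and pasting configurations and by Finner's inequality \cite{Fi}. The gas is handled by Zahradn\'{\i}k's version of the Pirogov--Sinai theory \cite{Za,BI}. Hard cores, bounded spins and high temperatures are not covered, and we do not classify the condensed states.

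Section \ref{S2} fixes the notation, and Section \ref{S3} contains the model and the main result. In Section \ref{S4} the result is derived from Lemma \ref{gas}, which describes the gas at the transition point, and Lemma \ref{cond}, which is a Peierls estimate for the condensed phase. These lemmas are proved in Section \ref{S5} by means of three local estimates, whose proofs are given in Section \ref{S6}.

\section{Marked configuration spaces}\label{S2}

\subsection{The spaces of configurations}

A configuration $\omega$ is a locally finite set of points $x\in\R^d$, each marked with a spin $\sigma_x\in\R$. We write $\omega_D$ for its restriction to $D$, and $N(\omega)$ for the number of points. Integrals over configurations in a bounded set $D$ refer to the Lebesgue--Poisson measure,
\[
\int f\,d\omega=f(\emptyset)+\sum_{j\ge1}\frac1{j!}\int_{(D\times\R)^j}f\,\prod_{i=1}^j dx_i\,\chi(d\sigma_i).
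\]
This measure is finite, factorizes over disjoint sets, and gives mass one to $\emptyset$. Since $\chi$ will be symmetric, a spin is the product of its \emph{amplitude} $|\sigma|$ and an independent uniform \emph{sign}.

The unit cubes $\Xi_k=k+[0,1)^d$, $k\in\mathbb Z^d$, are called \emph{cells}. For a large even integer $T$, the cubes $T\Xi_k$ are called \emph{blocks}. The distance between two cells, or two blocks, is the $\ell^\infty$-distance of their indices. They are \emph{adjacent} if it equals one, and connectedness refers to this adjacency. We identify a set of cells or blocks with its union, and $|D|$ denotes volume. For a set of blocks, $\#D$ is their number and $\partial D$ consists of those adjacent to $D^c$. For a set of cells, $\partial_1D$ consists of those adjacent to $D^c$. A finite set of blocks is \emph{simple} if its complement is connected.

\subsection{Tempered marked configurations}

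With $\vk$ and $u$ as in Assumption (M) below, put
\[
F_k(\omega)=N(\omega_{\Xi_k})^{1+\vk}+\sum_{x\in\omega_{\Xi_k}}|\sigma_x|^u .
\]
A configuration is \emph{tempered} if $\sup_kF_k(\omega)e^{-\alpha|k|}<\infty$ for every $\alpha>0$. This condition does not depend on the values of the exponents, so it agrees with that of \cite{DKK}. A measure is tempered if it is carried by tempered configurations.

\section{The model and main result}\label{S3}

\subsection{Description of the model}

The units of length, energy and spin are chosen so that the constants equal to one below are no restriction.

\begin{assumption}[M]\leavevmode
\begin{enumerate}
\item $\Phi$ and $\phi$ are even, measurable, and vanish for $|x|\ge1$.
\item $\Phi$ is bounded outside every neighborhood of the origin, and $|x|^{d\vk}\Phi(x)\to1$ as $x\to0$.
\item $\phi$ is nonnegative, bounded and Riemann integrable. There are $r,\phi_*>0$ such that $\phi(x)\ge\phi_*$ for $|x|\le r$.
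\item $\chi$ is a symmetric probability measure, and $t^{-u}\log\chi([t,\infty))\to-1$ as $t\to\infty$, where $u>2$.
\item $a:=\vk(u-2)/u>1$.
\end{enumerate}
\end{assumption}

Condition (5) says that the repulsion outweighs the exchange at high density. It is the stability condition of \cite{DKK}. It implies $\vk>u/(u-2)>1$.

At inverse temperature $\beta$ and activity $z=e^\mu$, a finite configuration has weight
\[
W(\omega)=\exp\Big(\mu N(\omega)-\beta\sum_{\{x,x'\}\subset\omega}\Psi(x,\sigma_x;x',\sigma_{x'})\Big).
\]
Let $Z(D)$ be the integral of $W$ over the configurations in $D$. The corresponding probability measure is the \emph{free measure} in $D$. The kernel $\Pi_D(\cdot|\xi)$ is defined in the same way, with the interaction with $\xi_{D^c}$ included. Gibbs measures are the solutions of the Dobrushin--Lanford--Ruelle (DLR) equations $\nu\Pi_D=\nu$. The pressure is
\[
p(\mu)=\lim|\Lambda|^{-1}\log Z(\Lambda),
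\]
with $\Lambda$ running through growing cubes. The limit exists by stability and superadditivity. It is nonnegative and convex, and its one-sided derivatives $p'_\pm(\mu)$ are the extreme equilibrium densities.

\subsection{Main result}

By \cite[Theorem 2.1]{HS}, there is $c_0\in(0,\infty)$ such that
\begin{equation}\label{riesz}
\min_{x_1,\dots,x_N\in[0,1]^d}\ \sum_{i<j}|x_i-x_j|^{-d\vk}=(c_0+o(1))N^{1+\vk},\qquad N\to\infty.
\end{equation}
Put $\hat\phi=\int\phi$, and define $\rho_*$ and $\mu_*$ by
\begin{equation}\label{star}
\hat\phi\,\rho_*^{1-\vk}\big(\beta\hat\phi\rho_*/u\big)^{2/(u-2)}=2\vk c_0,\qquad
\mu_*=-(a-1)c_0\beta\rho_*^{\vk}.
\end{equation}
Thus $\rho_*$ is a constant multiple of $\beta^{2/(u(a-1))}$. Let $M(\omega)$ be the sum of the spins in the block $[0,T)^d$.

\begin{theorem}\label{main}
Let $d\ge2$ and let Assumption (M) hold. There are $T$ and $\beta_0$ such that, for every $\beta\ge\beta_0$, there is $\mu_c=\log z_c$ with the following properties.
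\begin{enumerate}
\item[(i)] For $\mu<\mu_c$ there is exactly one tempered Gibbs measure. In particular, it is invariant under the flip of all spins.
\item[(ii)] For every $\mu\ge\mu_c$ there are tempered Gibbs measures $\nu^\pm$ with $\nu^+(M)=-\nu^-(M)>0$.
\item[(iii)] For $\mu=\mu_c$ there is also a flip-invariant tempered Gibbs measure $\nu^0$, and $\nu^0,\nu^+,\nu^-$ are linearly independent.
\item[(iv)] The density jumps at $\mu_c$. Namely, $p'_-(\mu_c)\le e^{-\beta}$, while
\[
p'_+(\mu_c)/\rho_*\to1,\qquad \mu_c/\mu_*\to1,\qquad\text{as }\beta\to\infty .
\]
\end{enumerate}
\end{theorem}

For a truncated Lennard-Jones $12$--$6$ core in $\R^3$ and $\chi(d\sigma)\propto e^{-\sigma^4}d\sigma$, we have $\vk=u=4$ and $a=2$. The jump is then of order $\beta^{1/2}$, and $-\log z_c$ is of order $\beta^3$.

\subsection{The existence of Gibbs measures}

The next statement is essentially the existence theorem of \cite{CDKP}. We recall the argument because our exponents are different.

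\begin{proposition}\label{exist}
Fix $\beta$ and $\mu$. There is $c>0$ such that every tempered Gibbs measure satisfies $\sup_k\nu(e^{cF_k})<\infty$. Let cubes $\Lambda$ exhaust $\R^d$, and consider mixtures of the kernels $\Pi_\Lambda(\cdot|\xi)$ over boundary conditions with uniformly bounded $F_k(\xi)$. They satisfy the same bound uniformly and have accumulation points in the topology of local convergence. These points are tempered Gibbs measures.
\end{proposition}

\begin{proof}
For the spins in a cell, the inequalities of H\"older and Young give $(\sum|\sigma_x|)^2\le\ep\sum|\sigma_x|^u+C_\ep N^{1+u/(u-2)}$. Hence, for each $\ep>0$ and $k\ne k'$,
\begin{equation}\label{cross}
-\beta\sum_{x\in\omega_{\Xi_k},\ x'\in\omega_{\Xi_{k'}}}\Psi\le\ep(F_k+F_{k'})+C_\ep .
\end{equation}
By \eqref{riesz} we also have $\log W(\omega_{\Xi_k})\le-c'N(\omega_{\Xi_k})^{1+\vk}+\ep F_k+C_\ep$, where $c'>0$ does not depend on $\ep$. Partition functions are at least one. So, with $c=\min(c',1)/2$,
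\[
\log\Pi_{\Xi_k}(e^{cF_k}|\xi)\le C+\frac{c}{2\cdot3^d}\sum_{k'\text{ adjacent to }k}F_{k'}(\xi).
\]
By H\"older's inequality, the finite numbers $h_k=\log\Pi_\Lambda(e^{cF_k}|\xi)$ satisfy $h_k\le C+\frac12\max h_{k'}$ for $\Xi_k\subset\Lambda$, the maximum being over adjacent cells. Iteration gives
\[
h_k\le2C+c\sup_{\Xi_{k'}\not\subset\Lambda}2^{-|k-k'|_\infty}F_{k'}(\xi).
\]
Both moment bounds follow, the first one by the DLR equations and Fatou's lemma. Together with \eqref{cross}, they give local equicontinuity and hence accumulation points, see \cite{CDKP} and \cite[Chapter 4]{Ge}. These solve the DLR equations because the range is finite. They are tempered by the Borel--Cantelli lemma.
\end{proof}

\section{Proof of the main result}\label{S4}

\subsection{Proof of Theorem \ref{main}}

A \emph{drop} is a connected component of the set of nonempty blocks. Fix an integer $l\ge2\sqrt d/r$ and divide each cell into \emph{tiles} of side $1/l$. Any two points in equal or touching tiles are within distance $r$. A block is \emph{crowded} if each of its tiles contains at least $\rho_*l^{-d}/4$ particles.

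In the next two lemmas, which are proved in Section \ref{S5}, $T$ is sufficiently large and $\beta\ge\beta_0(T)$.

\begin{lemma}\label{gas}
There is $\mu_c$ with the following properties.
\begin{enumerate}
\item[(a)] Under the free measure at $\mu_c$ in any simple set, the mean number of particles in the drop containing a given block is at most $e^{-\beta}$. (This number is zero if the block is empty.)
\item[(b)] $|\mu_c/\mu_*-1|+|p'_+(\mu_c)/\rho_*-1|\le C/T$, with $C$ independent of $T$ and $\beta$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{cond}
Let $\mu\ge\mu_c$ and let $\Lambda$ be a cube of blocks. There is a mixture $\PP_\Lambda$ of kernels $\Pi_\Lambda(\cdot|\xi)$ in which all spins of $\xi$ exceed one and $F_k(\xi)$ is bounded uniformly in $k$ and $\Lambda$. There is also a random set $\cC$ of blocks within distance one of $\Lambda$, such that:
\begin{enumerate}
\item[(a)] a block within distance one of $\Lambda$ is crowded if it is joined to infinity by a path of blocks avoiding $\cC$;
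\item[(b)] a given set $A$ of blocks is a union of components of $\cC$ with probability at most $e^{-\beta\#A}$.
\end{enumerate}
\end{lemma}

They yield the following two statements.

\begin{lemma}\label{uniq}
For $\mu<\mu_c$ there is at most one tempered Gibbs measure.
\end{lemma}

\begin{lemma}\label{magn}
Let $\mu\ge\mu_c$ and $[0,T)^d\subset\Lambda$. Then $\PP_\Lambda(M)\ge1/2$, and the block $[0,T)^d$ is empty with probability at most $1/4$.
\end{lemma}

\noindent\emph{Proof of Theorem \ref{main}.}
Claim (i) follows from Proposition \ref{exist} and Lemma \ref{uniq}. Let $\nu^+$ be an accumulation point of the measures $\PP_\Lambda$, and let $\nu^-$ be its image under the flip. By Proposition \ref{exist}, $M$ is uniformly integrable, so Lemma \ref{magn} gives (ii).

At $\mu_c$, let $\nu^0$ be an accumulation point of the free measures in cubes. The block $[0,T)^d$ is empty with probability at least $1-e^{-\beta}$ under $\nu^0$, and at most $1/4$ under $\nu^\pm$. Together with the values of $M$, this proves (iii).

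By Lemma \ref{gas}(a), the mean density of the free measures at $\mu_c$ is at most $e^{-\beta}$. Convexity gives $p'_-(\mu_c)\le e^{-\beta}$. Finally, $\mu_c$ is determined by (i) and (ii), so it does not depend on $T$. Lemma \ref{gas}(b) with arbitrarily large $T$ gives the limits in (iv). \hfill$\square$

\subsection{Proof of Lemma \ref{uniq}}

Put $t=\mu_c-\mu$ and $\kappa=3^{-d}/4$. The subscript $c$ marks quantities taken at $\mu_c$.

\emph{Step 1.} If $D$ is simple and $B$ is a block of $\partial D$, then $D\setminus B$ is simple. We claim that $R(D,B)=Z(D)/Z(D\setminus B)$ satisfies
\begin{equation}\label{ratio}
e^{-\kappa t}R_c(D,B)\le R(D,B)\le R_c(D,B)\le2 .
\end{equation}
We use induction on $\#D$, in the manner of \cite{Do}. Let $A^+$ be $A$ together with its adjacent blocks. Let $U(A)$ be the integral of $W$ over the configurations in $A$ that leave no block of $A$ empty. Then
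\[
R(D,B)=1+\sum_AU(A)\,\frac{Z(D\setminus A^+)}{Z(D\setminus B)},
\]
where $A$ runs over the connected subsets of $D$ containing $B$.

Remove the blocks of $A^+\cap D$ one by one, starting from $B$ and keeping the removed set connected. This writes the last quotient as a product of at most $3^d\#A$ factors $1/R(D',B')$ with smaller simple sets $D'$. By induction, the quotient lies between its value at $\mu_c$ and $e^{t\#A/4}$ times that value. Since $U(A)\le e^{-t\#A}U_c(A)$, we get $R\le R_c$.

On the other hand, $W\ge(1-tN)W_c$, so Lemma \ref{gas}(a) gives $R\ge(1-te^{-\beta})R_c$. The number $1/R_c$ is the probability that $B$ is empty, so that $R\ge1\ge(1-e^{-\beta})R_c$. These bounds imply \eqref{ratio} for large $\beta$.

\emph{Step 2.} Consider two independent configurations. Call a block \emph{occupied} if it is nonempty in at least one of them. Suppose first that both have the free law in a simple set $D$. Let $S\subset\partial D$, and let $\mathbf A$ be the union of the occupied components that meet $S$.

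The probability that $\mathbf A=A$ is the product of $(Z(D\setminus(A^+\cup S))/Z(D))^2$ and an integral over pairs with at least $\#A$ particles. We remove first $S$ and then $A^+$, and apply \eqref{ratio}. The probability is thus at most $e^{-t(\#A-\#S)/2}$ times its value at $\mu_c$. Hence
\begin{equation}\label{tail}
\PP(\#\mathbf A\ge j)\le e^{-t(j-\#S)/2}.
\end{equation}

Now impose boundary conditions with $b\ge1$ occupied blocks adjacent to $D$. Let $S$ consist of the blocks of $D$ adjacent to these, so that $\#S\le3^db$. Each partition function is at least $Z(D\setminus S)\ge2^{-\#S}Z(D)$. Let $Y\ge1$, and let $\mathcal E$ be the event that $F_k\le Y$, for both configurations, in all cells of $S$ and of the $b$ blocks. By \eqref{cross}, the density with respect to the free law is at most $e^{CbY}$ on $\mathcal E$. Thus \eqref{tail} gives
\begin{equation}\label{tail2}
\PP(\mathcal E,\ \#\mathbf A\ge C'bY)\le e^{-Y},
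\end{equation}
where $C'$ does not depend on $D$, $b$, $Y$ or the boundary conditions.

\emph{Step 3.} Let the pair have law $\nu\otimes\nu'$, where $\nu$ and $\nu'$ are tempered Gibbs measures. Let $\Lambda_j$ be the cube of blocks at distance at most $j$ from $[0,T)^d$, and $\Lambda_{-1}=\emptyset$. Take $L$ large and $Y=(\log L)^2$. By Proposition \ref{exist}, with probability tending to one we have $F_k\le Y$ throughout $\Lambda_L$.

For $0\le j\le L$, let $\cK_j$ be the set of occupied blocks joined to $\partial\Lambda_L$ by an occupied path in $\Lambda_L\setminus\Lambda_{j-1}$. Obtain $D_j$ from $\Lambda_{L-1}$ by removing $\cK_j$ and those of its neighbors that lie outside $\Lambda_{j-1}$. The set $D_j$ is simple, and the event that $\cK_j$ takes a given value is determined outside $D_j$. The occupied blocks outside $D_j$ and adjacent to it belong to $\cK_j\cap\partial\Lambda_j$. The corresponding set $\mathbf A$ is $\cK_0\setminus\cK_j$.

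Put $y_j=\#(\cK_0\cap\Lambda_j)$. By the DLR equations, \eqref{tail2} and a union bound, with probability tending to one,
\[
y_{j-1}\le\#(\cK_0\setminus\cK_j)\le C'Y\,\#(\cK_j\cap\partial\Lambda_j)\le C'Y(y_j-y_{j-1}),\qquad1\le j\le L .
\]
Then $y_{\lfloor L/2\rfloor}\le(2L+1)^d(1+1/(C'Y))^{-L/2}<1$. So $D_0\supset\Lambda_{\lfloor L/2\rfloor-1}$ with probability tending to one. No occupied block outside $D_0$ is adjacent to it. Hence, given $\cK_0$, both configurations have the free law in $D_0$. It follows that $\nu$ and $\nu'$ agree on local events. \hfill$\square$

\subsection{Proof of Lemma \ref{magn}}

As in \cite{GH,DKK}, we compare the spin system with percolation on the particles. Condition on the positions and on the configuration outside $\Lambda$. The density of the amplitudes with respect to their product law is an Ising partition function with plus boundary condition. By Griffiths' first inequality, it increases in each amplitude. The amplitudes therefore dominate independent ones with the a priori law.

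Given the amplitudes, use the random-cluster representation of the signs, see \cite[Chapters 1 and 3]{Gr}. The mean of $\sigma_x$ is $|\sigma_x|$ times the probability that $x$ is connected to a particle outside $\Lambda$. The open edges dominate independent ones with probabilities $\tanh(\beta\phi(x-x')|\sigma_x\sigma_{x'}|)$.

Accordingly, declare each particle \emph{active} with probability $2\chi([1,\infty))$, and join active particles within distance $r$ with probability $1/2$, all independently. For large $\beta$, the mean $\PP_\Lambda(M)$ is at least the probability that an active particle of $[0,T)^d$ is connected in this graph to a particle outside $\Lambda$.

A tile is \emph{sound} if its active particles number at least $\rho_*^{1/2}$ and form a connected graph. A crowded block within distance one of $\Lambda$ \emph{fails} if one of its tiles is not sound, or has no edge to some sound tile that touches it. Given the configuration, a block fails with probability at most $f$, where $f\to0$ as $\beta\to\infty$. Failures at mutual distance at least three are independent.

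Suppose that no component of the union of $\cC$ and the failing blocks contains or surrounds $[0,T)^d$. By Lemma \ref{cond}(a), this block is then joined to $\Lambda^c$ by a path of crowded blocks that do not fail. This gives the required connection. By Lemma \ref{cond}(b) and the usual count of connected sets, the opposite event has probability at most
\[
\sum_{j\ge1}C^j\big(e^{-\beta}+f^{3^{-d}}\big)^j .
\]
This is below $1/4$ for large $\beta$, and both claims follow. \hfill$\square$

\section{Existence of the transition point}\label{S5}

From now on, $c$ and $C$ are positive constants depending only on $d,\Phi,\phi,\chi$. A subscript $T$ allows dependence on $T$. The parameters are chosen in the following order: a small $\eta$; a large $T$, with $\zeta=T^{-d-1}$; a small $\ep$; a small mesh size $\delta$; and $\beta_0$. All estimates are uniform in $\mu$.

\subsection{The coarse-grained model}

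For $\rho\ge\rho_*$ put
\[
s=(\beta\hat\phi\rho/u)^{1/(u-2)},\qquad E=c_0\beta\rho^{1+\vk},\qquad
\theta=\frac{\beta\hat\phi\rho^2s^2}{2\vk E},\qquad P=(1-\theta)\vk .
\]
By \eqref{star}, $\theta=(\rho_*/\rho)^{\vk-u/(u-2)}\in(0,1]$. Also $\rho s^u=2\vk\theta E/u$. The relation
\begin{equation}\label{murho}
\mu\rho/E=(1-\theta)(1+\vk)-\theta(a-1)
\end{equation}
defines an increasing bijection from $\rho\in[\rho_*,\infty)$ to $\mu\in[\mu_*,\infty)$. We use it to attach $\rho$ to $\mu$, and we take $\rho=\rho_*$ if $\mu<\mu_*$. One should think of $\rho$, $s$ and $EP$ as the density, spin amplitude and pressure of the condensed phase. As $\beta\to\infty$, uniformly in $\mu$,
\begin{equation}\label{scales}
\rho\to\infty,\qquad s\to\infty,\qquad \beta\rho^2=o(E),\qquad \rho\log\rho=o(E).
\end{equation}

Divide the tiles into \emph{boxes} $Q$ of side $\delta$. Let $N_Q$ be the number of particles in $Q$ and $M_Q$ the sum of their amplitudes. On $Q$ define the fields
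\[
n=\frac{N_Q}{\rho\delta^d},\qquad m=\frac{M_Q}{\rho s\delta^d},\qquad q=\frac{\sum_{x\in\omega_Q}|\sigma_x|^u}{\rho s^u\delta^d}.
\]
Let $\cA=\{x:n(x)\ge1/2\}$, and set
\begin{align*}
g_0&=n^{1+\vk}-(1+\vk)n+\vk,\qquad g_1=n^{1+\vk}+\tfrac{2\vk}{u}q-\vk m^2+(a-1)n,\\
g&=(1-\theta)g_0+\theta g_1-\min(P,\ep)\mathbf 1_{\cA^c},\qquad G=n+n^{1+\vk}+\theta q,\\
H_D&=\int_Dg+\frac{\vk\theta}{2\hat\phi}\int_D\int_D\phi(x-x')(m(x)-m(x'))^2\,dx\,dx' .
\end{align*}
The functional $H_D$ measures the excess energy in units of $E$. The cost of pasting will be measured by
\[
\Delta=C_1\theta(m-1)^2+\ep G,
\]
where the constant $C_1$ is fixed in Lemma \ref{lower}.

A cell is \emph{full} if at least half of its volume lies in $\cA$. A block $B$ is \emph{dense} if all its cells are full and $H_B\le\eta$. It is \emph{bad} if it is neither dense nor empty.

\begin{lemma}\label{blocks}
\begin{enumerate}
\item[(a)] $g\ge0$ and $G+\theta m^2\le C(g+\mathbf 1_\cA)$. On $\cA$ we have $(n-1)^2+\theta(m-1)^2\le Cg$. On $\cA^c$ we have $g\ge c(1-\theta)-\ep$.
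\item[(b)] A dense block $B$ is crowded, and it satisfies $|B\setminus\cA|\le CH_B$, $\int_B\Delta\le C$ and $\int_BG\le CT^d$.
\item[(c)] If $B$ is not dense, then $\int_BG\le C_TH_B$. If, in addition, $\Xi$ is a cell of a dense block and touches $B$, then $H_{B\cup\Xi}\ge c$.
\end{enumerate}
\end{lemma}

Next we modify $W$ to make it submultiplicative. Let $\phi^+_{QQ'}$ and $\phi^-_{QQ'}$ be the supremum and infimum of $\phi(x-x')$ over $x\in Q$, $x'\in Q'$. Let $\Phi\ge-C_\Phi$ with $C_\Phi\ge0$, and put
\[
j(Q,Q')=\frac\beta2\Big(\phi^+_{QQ'}M_Q^2+C_\Phi\mathbf 1_{\{\operatorname{dist}(Q,Q')<1\}}N_Q^2\Big).
\]
For distinct boxes,
\begin{equation}\label{jj}
-\beta\sum_{x\in\omega_Q,\ x'\in\omega_{Q'}}\Psi\le j(Q,Q')+j(Q',Q).
\end{equation}
For a finite union $D$ of boxes define
\[
v_D(\omega)=W(\omega_D)e^{J_D},\qquad J_D=\sum_{Q\subset D,\ Q'\not\subset D}j(Q,Q').
\]
Let $V_D$ be the average of $v_D$ over the signs. Both depend only on $\omega_D$. We have $v_D\ge W(\omega_D)$, with equality if $D$ is a set of cells and $\partial_1D$ contains no particles. By \eqref{jj}, for disjoint $D$ and $D'$,
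\begin{equation}\label{sub}
V_{D\cup D'}\le V_DV_{D'} .
\end{equation}
Equality holds for sets of cells that are not adjacent. The events below do not depend on the signs, so $v_D$ and $V_D$ have the same integrals over them.

\begin{lemma}\label{upper}
For every finite set $D$ of cells,
\[
\int V_D\exp\Big(EH_D-3\ep E\int_DG\Big)d\omega\le\exp\big((E(P-\ep)_++\ep)|D|\big).
\]
\end{lemma}

\begin{lemma}\label{lower}
There is a set of \emph{standard} configurations in a cell, invariant under changes of signs, with the following properties. On this set $F_k$ is bounded and all amplitudes are at least $s$. A block of standard cells is dense. If $D$ and $A$ are disjoint finite sets of cells and $\omega$ is a configuration in $D$, then
\[
\int V_{D\cup A}(\omega\cup\xi)\,d\xi\ge V_D(\omega)\exp\Big(\big(E(P-\ep)-(\mu_*-\mu)_+\rho\big)|A|-E\int_{D[A]}\Delta\Big).
\]
Here $\xi$ runs over the configurations in $A$ that are standard in each cell, and $D[A]$ is the set of cells of $D$ adjacent to $A$.
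\end{lemma}

These three lemmas are proved in Section \ref{S6}. Lemma \ref{lower} with $D=\emptyset$, together with $p\ge0$, gives the first inequality below. The others follow from Lemma \ref{upper} and $G\le C(1+g)$:
\begin{equation}\label{crude}
E(P-\ep)_+\le p\le E(P+C\ep),\qquad \int V_De^{EH_D/2}d\omega\le e^{(p+C\ep E)|D|}.
\end{equation}

\subsection{The condensed phase}

We define
\begin{equation}\label{muc}
\mu_c=\inf\{\mu:p'_+(\mu)\ge(1-\zeta)\rho_*\}.
\end{equation}
A family of events in growing cubes $\Lambda$ has \emph{full rate} if the integrals of $W$ over them equal $e^{p|\Lambda|+o(|\Lambda|)}$. By convexity, the event that $N/|\Lambda|$ lies in a given neighborhood of $p'_+(\mu)$ has full rate, and the same holds for $p'_-(\mu)$. By \eqref{crude}, full rate is preserved if we add the condition $H_\Lambda\le C\ep|\Lambda|$. Under this condition, Lemma \ref{blocks}(a) gives
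\begin{equation}\label{count}
\big|N/\rho-|\cA|\big|\le C\sqrt\ep\,|\Lambda| .
\end{equation}
In particular, $p'_+\le(1+C\sqrt\ep)\rho$.

If $\rho\ge(1+\zeta)\rho_*$, then $1-\theta\ge c\zeta$. Lemma \ref{blocks}(a) then gives $|\Lambda\setminus\cA|\le C\ep|\Lambda|/\zeta$, so that $p'_+\ge(1-\zeta)\rho$. Thus $\mu_c<\infty$, and $\rho\le(1+\zeta)\rho_*$ at $\mu_c$. If $\mu<\mu_*$ belongs to the set in \eqref{muc}, then $(\mu_*-\mu)(1-\zeta)\rho_*\le p(\mu_*)\le C\ep E$. Since $p'_+$ is increasing and right-continuous, we conclude that
\begin{equation}\label{above}
p'_+(\mu)\ge(1-2\zeta)\rho,\qquad(\mu_*-\mu)_+\rho\le C\ep E,\qquad\text{for all }\mu\ge\mu_c .
\end{equation}
These estimates also prove Lemma \ref{gas}(b). For the rest of this section, $\mu\ge\mu_c$.

The next lemma takes the place of an expansion in the condensed phase. It shows that a region of any shape can be filled at the exact bulk rate $p$.

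\begin{lemma}\label{fill}
Let $D'$ and $D$ be disjoint finite sets of cells, and let $\partial_1D\subset A\subset D$. For each $\omega$ in $D'$,
\[
\int V_{D'\cup D}(\omega\cup\xi)\,d\xi\ge V_{D'}(\omega)\exp\Big(p|D|-C\zeta E|A|-E\int_{D'[D]}\Delta\Big),
\]
where $\xi$ runs over the configurations in $D$ that are standard on $A$.
\end{lemma}

\begin{proof}
For a finite set $D$ of cells put $Z'(D)=\int V_D\exp(-E\int_{\partial_1D}\Delta)\,d\omega$. We first show that
\begin{equation}\label{finner}
Z'(D)\ge\exp(p|D|-C\zeta E|\partial_1D|).
\end{equation}
Let $\omega$ lie in a large cube $\Lambda$. Consider the translates $D+y$, $y\in\delta\mathbb Z^d$, that meet $\Lambda$. Each box of $\Lambda$ belongs to exactly $h=\delta^{-d}|D|$ of them. If two boxes of $\Lambda$ belong together to $h'$ translates, then each belongs to $h-h'$ translates without the other. Hence \eqref{jj} gives $W(\omega)^h\le\prod_yv_{D+y}(\omega)$. Consequently,
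\[
W(\omega)\exp\Big(-E\frac{|\partial_1D|}{|D|}\int_{\Lambda'}\Delta\Big)\le\prod_y\Big(v_{D+y}(\omega)\,e^{-E\int_{\partial_1D+y}\Delta}\Big)^{1/h},
\]
where $\Lambda'$ is the union of the translates.

Finner's inequality \cite{Fi} states that $\int\prod f_y^{1/h}\le\prod(\int f_y)^{1/h}$ on a finite product space, provided each coordinate enters exactly $h$ of the functions $f_y\ge0$. On the right, each function is integrated over its own coordinates. We take the boxes of $\Lambda$ as coordinates. The empty configuration has mass one, so each integral on the right is at most $Z'(D)$. The bound obtained is $Z'(D)^{(1+o(1))|\Lambda|/|D|}$.

On the left, we integrate only over the event that $N\ge(1-3\zeta)\rho|\Lambda|$ and $H_\Lambda\le C\ep|\Lambda|$. It has full rate by \eqref{above}. On it, $|\Lambda\setminus\cA|\le C\zeta|\Lambda|$ by \eqref{count}. By Lemma \ref{blocks}(a), $\Delta\le C(g+\mathbf 1_{\cA^c}+\ep)$, so $\int_{\Lambda'}\Delta\le C\zeta|\Lambda|$. Letting $\Lambda$ grow proves \eqref{finner}.

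Now put $D''=D\setminus A$. This set is not adjacent to $D'$, so $V_{D'\cup D''}=V_{D'}V_{D''}$. Apply Lemma \ref{lower} to $D'\cup D''$ and $A$, and then \eqref{finner} to $D''$. Since $D''[A]=\partial_1D''$ and $|\partial_1D''|\le3^d|A|$, the claim follows from \eqref{crude} and \eqref{above}.
\end{proof}

For a finite set $D$ of blocks, let $Z^+(D)$ be the integral of $V_D$ over the configurations in which all blocks of $\partial D$ are dense.

\begin{lemma}\label{plus}
$Z^+(D)\le\exp(p|D|+CT^{-1}E\,\#\partial D)$.
\end{lemma}

\begin{proof}
Let $D_0$ be a finite set of cells. Place mutually nonadjacent translates of $D_0$ periodically in a large cube $\Lambda$, away from its boundary. Fill the rest of $\Lambda$ by Lemma \ref{fill}, with $A$ the boundary layer of the filled set. The resulting configurations are standard on $\partial_1\Lambda$, so $J_\Lambda=o(|\Lambda|)$ on them. Comparison with $Z(\Lambda)=e^{p|\Lambda|+o(|\Lambda|)}$ gives
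\begin{equation}\label{Zup}
Z'(D_0)\le\exp(p|D_0|+C\zeta E|\partial_1D_0|).
\end{equation}

For $1\le j\le T/2$, let $D_j$ consist of the cells of $D$ at distance more than $j$ from $D^c$. The layers $\partial_1D_j$ are disjoint and lie in $\partial D$. By Lemma \ref{blocks}(b), each configuration counted in $Z^+(D)$ admits a value of $j$ with
\[
\int_{\partial_1D_j}\Delta\le CT^{-1}\#\partial D .
\]
Use $V_D\le V_{D\setminus D_j}V_{D_j}$. Bound the integral of the first factor by \eqref{crude}, and that of the second by \eqref{Zup}. Both $D\setminus D_j$ and $\partial_1D_j$ have volume at most $T^d\#\partial D$, and $\zeta T^d=T^{-1}$. Summation over $j$ finishes the proof.
\end{proof}

\subsection{Contours}

We use the standard contour formalism, see \cite[Chapter 7]{FV}. The \emph{type} of a block is empty, dense or bad. A block is \emph{correct}, with label $0$ or $+$, if it and all its neighbors are empty, or all dense, respectively. A \emph{contour} $\Gamma$ is a connected component of the incorrect blocks together with their types. We write $\Gamma$ also for its support.

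The blocks adjacent to $\Gamma$ in any one component of $\Gamma^c$ have the same label, which we call the label of that component. The bounded components $I$ are the \emph{interiors}, and they are simple. Let $\oG$ be the union of $\Gamma$ and its interiors, let $\nG=\#\Gamma$, and let $b(\Gamma)$ be the number of dense blocks in $\Gamma$. We have $|\oG|\le T^d\nG^d$. At most $C^j$ contours with $\nG=j$ contain a given block. A contour is \emph{external} if it lies in no interior of another one.

Every block of $\Gamma$ is within distance one of a nonempty block of $\Gamma$. Every dense block of $\Gamma$ is adjacent to a block of $\Gamma$ that is not dense. A bad block has $\int G\ge1/\rho$. Therefore Lemma \ref{blocks}(b),(c) gives, for configurations with the types of $\Gamma$,
\[
H_\Gamma-3\ep\int_\Gamma G\ge c_T\nG/\rho+2c_2b(\Gamma),
\]
where $c_2>0$ does not depend on $T$. By Lemma \ref{upper} and \eqref{crude}, the integral of $V_\Gamma$ over all configurations that satisfy this inequality is at most
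\begin{equation}\label{supp}
\exp\big(p|\Gamma|-5\tau\nG-2c_2Eb(\Gamma)\big),\qquad\tau=c'_TE/\rho .
\end{equation}
Note that $\tau$ is a constant multiple of $\beta\rho^\vk$. We take $T$ so large that all terms $CT^{-1}$ in this section are at most $3^{-d}c_2$.

For a finite set $D$ of blocks put $Z^0(D)=Z(D^\circ)$, where $D^\circ$ consists of the blocks at distance at least three from $D^c$. Let $w(\Gamma)$ be the integral of $V_{\oG}$ over the configurations that have the types of $\Gamma$ on $\Gamma$, and in which the blocks adjacent to $\Gamma$ in each interior are correct with the prescribed label. By \eqref{sub}, $w(\Gamma)$ is at most the product of \eqref{supp} and of a factor $Z^+(I)$ or $Z^0(I)$ for each interior, according to its label.

For contours with exterior label $0$ define
\[
K(\Gamma)=w(\Gamma)\Big/\prod_IZ^0(I),
\]
with the product over all interiors. For any weights $k(\Gamma)$ on such contours, put $\cZ_k(D)=\sum\prod k(\Gamma)$. The sum is over families of contours in $D\setminus\partial D$ at mutual distance at least two. Empty blocks decouple $W$, so the usual recursion over external contours gives $Z^0(D)=\cZ_K(D)$ for simple $D$.

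Suppose that $0\le k(\Gamma)\le e^{-\tau\nG}$ and that $k$ is invariant under translations of the block lattice. For large $\tau$, the cluster expansion \cite{KP}, \cite[Chapters 5 and 7]{FV} gives a number $\pi_k$ such that, for all finite $D$,
\begin{equation}\label{cluster}
\big|\log\cZ_k(D)-\pi_k|D|\big|\le\tfrac12\#\partial D,\qquad0\le\pi_k\le\sum_{\Gamma\ni0}k(\Gamma)\le T^{-d}.
\end{equation}
Take $K'(\Gamma)=\min(K(\Gamma),e^{-\tau\nG})$, and put $p_0=\pi_{K'}$ and $\alpha=p-p_0$. Since $K'\le K$, we have $\alpha\ge0$. Call a contour \emph{small} if $\alpha|\oG|\le1$, and \emph{large} otherwise. A contour inside a small contour is small.

\begin{lemma}\label{zahr}
For all simple $D$ and all contours $\Gamma$,
\begin{gather}
Z^0(D)\le\exp(p|D|+\#\partial D),\label{Z0}\\
w(\Gamma)\le\exp\big(p|\oG|-4\tau\nG-c_2Eb(\Gamma)\big).\label{wG}
\end{gather}
Moreover, $K(\Gamma)=K'(\Gamma)$ for small contours with exterior label $0$.
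\end{lemma}

\begin{proof}
We follow the argument of \cite{Za,BI} and use induction on $\#D$. Suppose that \eqref{Z0} holds for the interiors of $\Gamma$. The boundaries of the interiors with label $+$ have at most $3^db(\Gamma)$ blocks in total, and those of all interiors at most $3^d\nG$. So \eqref{supp} and Lemma \ref{plus} give \eqref{wG}. If the exterior label is $0$, we divide by $Z^0(I)\ge\cZ_{K'}(I)$ and use \eqref{cluster}. This gives $K(\Gamma)\le\exp(\alpha|\oG|-3\tau\nG)$, so $K=K'$ if $\Gamma$ is small. By the induction hypothesis, all this applies to the contours in $D\setminus\partial D$.

In $Z^0(D)$, fix the large external contours, and let $O=D\setminus\bigcup\oG$ be their exterior. The small contours in $O$ contribute at most $\cZ_{K'}(O)$. By \eqref{cluster} and \eqref{wG},
\[
Z^0(D)\le e^{p|D|+\frac12\#\partial D}\sum e^{-\alpha|O|}\prod_\Gamma e^{-3\tau\nG},
\]
with the sum over families of mutually external large contours.

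Let $k(\Gamma)=e^{-\tau\nG}$ for large $\Gamma$, and $k(\Gamma)=0$ otherwise. Then $\pi_k\le\alpha\sum_{\Gamma\ni0}|\oG|e^{-\tau\nG}\le\alpha$. By \eqref{cluster},
\[
e^{-\alpha|O|}\le e^{-\pi_k|D|}\prod_\Gamma e^{\pi_k|\oG|}\le e^{-\pi_k|D|}\prod_\Gamma\Big(e^{\tau\nG}\prod_I\cZ_k(I)\Big).
\]
Hence the sum is at most $e^{-\pi_k|D|}\cZ_k(D)\le e^{\frac12\#\partial D}$. This proves \eqref{Z0}.
\end{proof}

\subsection{Proof of Lemma \ref{gas}}

Claim (b) was proved after \eqref{above}. Let $\mu=\mu_c$.

\emph{Step 1: $\alpha=0$.} Suppose that $\alpha>0$, and put $t=\min(\alpha,1)$. Consider configurations in $\Lambda^\circ$, where $\Lambda$ is a large cube. Let $X$ be the volume of the blocks of $\Lambda$ that are not dense.

Let $\mathcal L$ be the family of all large contours. The rest of $\Lambda$ splits into regions $D_0$ and $D_+$, according to the label of the interior of the innermost surrounding large contour. The label is $0$ if there is no such contour. A block that is not dense lies in $D_0$, in a contour of $\mathcal L$, or in $\oG$ for a small contour $\Gamma$ that is external within $D_+$. For small contours, $e^{t|\oG|}\le1+2t|\oG|$. Therefore
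\[
e^{tX}\le e^{t|D_0|}\prod_{\Gamma\in\mathcal L}e^{t|\Gamma|}\sum_{\mathcal M}\prod_{\Gamma\in\mathcal M}2t|\oG| ,
\]
where $\mathcal M$ runs over the subfamilies of the small external contours in $D_+$.

Fix $\mathcal L$ and $\mathcal M$, and split the weight by \eqref{sub}. We use \eqref{supp} for the contours of $\mathcal L$, and \eqref{wG} for those of $\mathcal M$. The set $D_+\setminus\bigcup_{\mathcal M}\oG$ has a dense boundary, and Lemma \ref{plus} applies to it. Its boundary term is absorbed by the terms $c_2Eb(\Gamma)$. The region $D_0$ contains only small contours, so it contributes at most $\cZ_{K'}(D_0)$. Since $t\le\alpha$, the factor $e^{t|D_0|}$ is absorbed by \eqref{cluster}. We obtain
\[
\int We^{tX}d\omega\le e^{p|\Lambda|+\#\partial\Lambda}\sum_{\mathcal L,\mathcal M}\ \prod_{\mathcal L}e^{-\tau\nG}\prod_{\mathcal M}2t|\oG|e^{-\tau\nG}\le e^{(p+t\ep)|\Lambda|+\#\partial\Lambda}.
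\]
The last step uses $t|\oG|\ge1$ for large contours, and that $\sum_{\Gamma\ni0}|\oG|e^{-\tau\nG}\to0$ as $\beta\to\infty$.

It follows that there is a full-rate event on which $X\le2\ep|\Lambda|$, $H_\Lambda\le C\ep|\Lambda|$ and $N\le(p'_-+\ep\rho)|\Lambda|$. On this event, $|\Lambda\setminus\cA|\le X+CH_\Lambda$ by Lemma \ref{blocks}(b). Now \eqref{count} gives $p'_-(\mu_c)\ge(1-C\sqrt\ep)\rho_*$. But $p'_-(\mu_c)\le(1-\zeta)\rho_*$ by \eqref{muc}, a contradiction.

\emph{Step 2.} All contours are now small, so $K(\Gamma)\le e^{-\tau\nG}$. Consider the free measure in a simple set $D$. Let $B$ be a nonempty block, and take the innermost contour $\Gamma$ with exterior label $0$ such that $B\subset\oG$. Let $S$ be the union of $\Gamma$ and its interiors with label $+$. Then $B\subset S$. The blocks of $\partial S$ are empty, so the drop of $B$ lies in $S$ and $\omega_S$ does not interact with the rest.

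An interior $I$ with label $+$ lies in $D$, because $\partial I$ is dense and $D^c$ is connected. We may therefore replace $\omega_S$ by arbitrary configurations in the sets $I^\circ$. This shows that the expectation of $N(\omega_S)$, on the event that $\Gamma$ is a contour, is at most
\[
\int N(\omega_S)W(\omega_S)\,d\omega_S\Big/\prod_{I\text{ with label }+}Z^0(I).
\]
The integral is over the configurations in $S$ consistent with $\Gamma$. Without the factor $N$, this quotient equals $K(\Gamma)$.

By Lemma \ref{blocks}(a), $N(\omega_S)\le C\rho(|S|+H_S)$. The part with $H_S\le C_3|S|$ thus contributes at most $C\rho|\oG|e^{-\tau\nG}$. If $C_3$ is a large constant, the remaining part contributes at most $e^{-E|S|}$, by \eqref{crude}. Sum over all $\Gamma$ with $B\subset\oG$. The result is at most $\rho e^{-\tau/2}\le e^{-\beta}$, which proves (a). \hfill$\square$

\subsection{Proof of Lemma \ref{cond}}

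Let $\Lambda'$ be $\Lambda$ enlarged by three layers of blocks. Let $\PP_\Lambda$ have density proportional to $v_{\Lambda'}$ on the configurations that are standard, with positive signs, in $\Lambda'\setminus\Lambda$. This is a mixture of kernels of the required kind. We regard the blocks outside $\Lambda'$ as dense, and let $\cC$ be the union of the external contours. A block exterior to all of them is dense, so (a) follows from Lemma \ref{blocks}(b).

Let $V^+_D$ be the sign average of $v_D$ times the indicator that all signs outside $\Lambda$ are positive. Then $V^+_D\le V_D$, with equality for $D\subset\Lambda$, and \eqref{sub} holds for $V^+$. As noted in its proof, Lemma \ref{lower} also holds for $V^+$. Hence so does Lemma \ref{fill}, provided $D\setminus A\subset\Lambda$.

Fix mutually external contours $\Gamma_1,\dots,\Gamma_i$ with exterior label $+$. Put $D=\bigcup\oG_h$ and $b=\sum b(\Gamma_h)$. The blocks of $\partial D$, and those of $D\setminus\Lambda$, are dense blocks of these contours. Define $D_j$ as in the proof of Lemma \ref{plus}, and put $D'_j=\Lambda'\setminus D_j$. If the contours occur, then for some $1\le j\le T/2$,
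\begin{equation}\label{layer}
\int_{D'_j[D_j]}\Delta\le CT^{-1}b .
\end{equation}

For this $j$ use $V^+_{\Lambda'}\le V^+_{D'_j}V_{D_j}$. The set $D_j$ contains all interiors of the contours, all their blocks that are not dense, and the cells adjacent to these blocks. So the derivation of \eqref{supp} and \eqref{wG} applies with $\Gamma_h\cap D_j$ in place of $\Gamma_h$. For each configuration in $D'_j$, the integral of $V_{D_j}$ over the configurations that produce the given contours is thus at most
\[
\exp\Big(p|D_j|-4\tau\sum_h\|\Gamma_h\|-c_2Eb\Big).
\]

To bound the partition function from below, keep the configuration in $D'_j$, subject to \eqref{layer}, and refill $D_j$. We use Lemma \ref{fill} with $A=\partial_1D_j\cup(D_j\setminus\Lambda)$, which has volume at most $T^db$. The refilled configurations are admissible for $\PP_\Lambda$, and they contribute a factor of at least $\exp(p|D_j|-CT^{-1}Eb)$.

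We divide and sum over $j$. The probability that all the $\Gamma_h$ are external contours is then at most $\prod_he^{-\tau\|\Gamma_h\|}$. A given support $A$ carries at most $3^{\#A}$ assignments of types, and $3e^{-\tau}\le e^{-\beta}$. This proves (b). \hfill$\square$

\section{The local estimates}\label{S6}

\subsection{Proof of Lemma \ref{blocks}}

If $n=0$, then $m=q=g_1=0$. Otherwise write $m=nv$ and $q=nw$, where $w\ge v^u$ by H\"older's inequality. With $y=n^{u/(u-2)}$,
\[
\frac{g_1}{n}=\big[y^a-ay+a-1\big]+\frac{2\vk}u\Big[v^u-\frac u2nv^2+\Big(\frac u2-1\Big)y\Big]+\frac{2\vk}u\big[w-v^u\big].
\]
The three brackets are nonnegative, the second by Young's inequality. On the closed set $\{n\ge0,\ w\ge v^u\}$, their sum vanishes only at $n=v=w=1$.

Near that point, the first two brackets are bounded below by multiples of $(n-1)^2$ and $(v-n^{1/(u-2)})^2$. Hence $g_1\ge c((n-1)^2+(m-1)^2)$ there. Outside a small neighborhood of the point we have $g_1\ge c(n+n^{1+\vk}+q)$. This follows from compactness and, at infinity, from Young's inequality and $a>1$. We also have
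\[
m^2\le n(v^u+y)\le q+n+n^{1+\vk},\qquad g_0\ge c(n-1)^2,\qquad g_0\ge c(n+n^{1+\vk})-C .
\]
These bounds give the assertions of (a) on $\cA$.

On $\cA^c$ we have $g_0\ge c$, so $g\ge c(1-\theta)-\ep$. If $1-\theta$ is below a small constant $c_4$, then on $\cA^c$
\[
g\ge(1-\theta)(g_0-\vk)+\theta g_1\ge\theta g_1-c_4(1+\vk)n\ge cG .
\]
If $1-\theta\ge c_4$, then $g\ge\frac12(1-\theta)g_0+\theta g_1\ge cG$ for small $\ep$. Since $\theta m^2\le G$, this proves (a).

Let $U$ be a cell or a union of two adjacent cells. We claim that
\begin{equation}\label{mix}
|U\cap\cA|\cdot|U\setminus\cA|\le CH_U .
\end{equation}
For $\theta\le1/2$ this holds because $g\ge c$ on $\cA^c$. Let $\theta>1/2$. For $x\in\cA$ and $x'\notin\cA$, part (a) gives
\begin{align*}
1&\le3\big((m(x)-1)^2+(m(x)-m(x'))^2+m(x')^2\big)\\
&\le C\big(g(x)+g(x')+(m(x)-m(x'))^2\big).
\end{align*}
Any two tiles of $U$ are joined by a chain of touching tiles, across which $\phi\ge\phi_*$. So $\int_U\int_U(m(x)-m(x'))^2\le CH_U$, and integration gives \eqref{mix}.

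By \eqref{mix}, a full cell has $|\Xi\setminus\cA|\le CH_\Xi$. For a dense block this gives $|B\setminus\cA|\le CH_B\le C\eta$. We choose $\eta$ so that $C\eta\le l^{-d}/2$, and then $B$ is crowded. The other bounds in (b) follow from (a), provided $\ep T^d\le1$.

A cell that is not full has $|\Xi\cap\cA|\le CH_\Xi$, and hence $\int_\Xi G\le CH_\Xi$. If $U$ consists of two adjacent cells, exactly one of which is full, then $H_U\ge c$. Now let $B$ be a block that is not dense. If it has no full cell, then $\int_BG\le CH_B$. Otherwise $H_B\ge\min(\eta,c)$, and so $\int_BG\le C(T^d+H_B)\le C_TH_B$. Finally, if $\Xi$ is as in (c), then either $H_B>\eta$ or $B\cup\Xi$ contains a pair $U$ of the above kind. This proves (c). \hfill$\square$

\subsection{Proof of Lemma \ref{upper}}

Let $\ep'>0$ be much smaller than $\ep$. Choose $\delta$ so small that $|x|^{d\vk}\Phi(x)$ is within $\ep'$ of one for $|x|\le\delta\sqrt d$. By Riemann integrability, we may also require that
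\begin{equation}\label{riemann}
(1-\ep')\hat\phi\le\delta^d\sum_{Q'}\phi^-_{QQ'}\le\delta^d\sum_{Q'}\phi^+_{QQ'}\le(1+\ep')\hat\phi .
\end{equation}

By \eqref{riesz} and scaling, the pairs inside a box contribute to $\beta\sum\Phi$ at least $(1-2\ep')E\int_Qn^{1+\vk}-C_{\ep',\delta}\beta N_Q$. The remaining pairs contribute at least $-C\beta\rho^2\int_Dn^2$. The part of $J_D$ that contains $C_\Phi$ is at most $C\beta\rho^2\int_Dn^2$. By \eqref{scales}, these error terms are $o(E)\int_DG$.

For any signs, the exchange term and the rest of $J_D$ together are at most
\[
\frac\beta2\sum_{Q\subset D}M_Q^2\sum_{Q'}\phi^+_{QQ'}-\frac\beta4\sum_{Q,Q'\subset D}\phi^+_{QQ'}(M_Q-M_{Q'})^2 .
\]
This is at most $(1+\ep')\vk\theta E\int_Dm^2$ minus $E$ times the double integral term of $H_D$. We also have $\sum|\sigma_x|^u=\frac{2\vk\theta}uE\int_Dq$. Now use \eqref{murho}, in which $\le$ holds if $\mu<\mu_*$. Since $|D\cap\cA|\le2\int_DG$, we obtain
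\[
\log V_D\le E(P-\ep)_+|D|-EH_D+\sum_x|\sigma_x|^u+\frac52\ep E\int_DG .
\]
Finally, $E\int_DG\ge EN/\rho+\frac u{2\vk}\sum|\sigma_x|^u$. So the integral in the lemma is at most $e^{E(P-\ep)_+|D|}$ times
\[
\exp\Big(|D|\,e^{-\ep E/(2\rho)}\int e^{(1-\ep u/(4\vk))|\sigma|^u}\chi(d\sigma)\Big).
\]
The last integral is finite by Assumption (M), and $E/\rho\to\infty$. \hfill$\square$

\subsection{Proof of Lemma \ref{lower}}

Put $N_0=\lfloor\rho\delta^d\rfloor$. In each box take the concentric cube of side $(1-\ep')\delta$, and place in it $N_0$ points that minimize the sum in \eqref{riesz}. Let $d_0$ be their least distance. Then $d_0\to0$ as $\rho\to\infty$, and $d_0^{-d\vk}\le C_\delta\rho^{1+\vk}$. A configuration in a cell is \emph{standard} if it arises by moving each of these points by at most $\ep'd_0/2$ and giving it an amplitude in $[s,(1+\ep')s]$.

For such configurations $n$, $m$ and $q$ are $1+O(\ep')$, so a block of standard cells is dense. By \eqref{scales} and the tail condition on $\chi$, the standard configurations in $A$ have measure at least
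\begin{equation}\label{meas}
\exp\Big(-\Big(\frac{2\vk\theta}u+C\ep'\Big)E|A|\Big).
\end{equation}

Restrict the sign average in $V_{D\cup A}$ to the event that all signs in $A$ and in $D[A]$ are positive. By Griffiths' first inequality, the Ising measure defined by $v_D$ gives probability at least $2^{-j}$ to the event that $j$ given signs are positive. This remains true when some other signs are fixed to be positive, which covers the weights $V^+$. The restriction therefore costs at most a factor of $2$ for each particle in $A\cup D[A]$. Its logarithm is $o(E)(|A|+\int_{D[A]}G)$. On the restricted event, $v_{D\cup A}(\omega\cup\xi)/v_D(\omega)$ does not depend on the remaining signs, and we now bound it from below.

The pairs inside the boxes of $A$ contribute at most $(1+C\ep')E|A|$ to $\beta\sum\Phi$. Any other new pair is at distance at least $\ep'\delta/4$. These pairs, and the change in the part of $J$ that contains $C_\Phi$, cost $o(E)(|A|+\int_{D[A]}G)$.

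For the exchange term, put $M_0=N_0s$. We have $M_Q\ge M_0$ for $Q\subset A$, and $2M_0M_{Q'}-M_{Q'}^2=M_0^2-(M_0-M_{Q'})^2$. Hence the new exchange pairs and the change in the rest of $J$ together give at least
\begin{multline*}
\frac\beta2M_0^2\sum_{Q\subset A}\sum_{Q'}\phi^-_{QQ'}-C\beta\rho s^2|A|\\
-\frac\beta2\sum_{Q\subset A,\ Q'\subset D}\Big(\phi^-_{QQ'}(M_0-M_{Q'})^2+(\phi^+_{QQ'}-\phi^-_{QQ'})M_{Q'}^2\Big).
\end{multline*}
The second term accounts for the missing diagonal pairs and is $o(E)|A|$. By \eqref{riemann} and $|D[A]|\le3^d|A|$, the whole expression is at least
\[
(\vk\theta-C\ep')E|A|-E\int_{D[A]}\big(C_1\theta(m-1)^2+C\ep'G\big),
\]
where $C_1=4\vk$.

We add these contributions, the logarithm of \eqref{meas}, and $\mu N(\xi)$. If $\mu\ge\mu_*$, then by \eqref{murho} the coefficient of $E|A|$ is, up to $O(\ep')$,
\[
(1-\theta)(1+\vk)-\theta(a-1)-1-\frac{2\vk\theta}u+\vk\theta=(1-\theta)\vk=P .
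\]
If $\mu<\mu_*$, there is an additional loss of at most $(\mu_*-\mu)\rho|A|$. Taking $\ep'$ small in terms of $\ep$, and then $\beta$ large, completes the proof. \hfill$\square$

\end{document}
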